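\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\spt}{Spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp stability of the Wasserstein contraction under convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the amount by which convolution at scale $\eps$ decreases the transport cost $W_p^p$ controls linearly the failure of the transport to be a translation, with a prefactor $\eps^{-2}$. Both rates are optimal. For $p>1$ we only need a Cheeger inequality for the source, and for $p=1$ we treat targets lying outside a Lipschitz source domain. For $p=2$ this improves the bound $\eps^{-(n+1)}\delta^{1/3}$ of Fathi, Goldman and Tsodyks to $\eps^{-2}\delta$, where $\delta$ is the decrease of the cost. We also find the optimal modulus of stability for Kantorovich potentials when $p=1$.
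\end{abstract}
\maketitle

\section{Introduction}

Fix $p\ge1$ and set $c(v)=|v|^p/p$. For probability measures $\lambda,\mu$ on $\R^n$ with finite $p$-th moments, let $W_p^p(\lambda,\mu)$ be the minimum of $\int c(y-x)\,d\pi$ over their couplings $\pi$. Let $\rho$ be a probability density with finite $p$-th moment and $\kappa=\inf_{B_1}\rho>0$. We write $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$, $\lambda_\eps=\rho_\eps*\lambda$ and $\mu_\eps=\rho_\eps*\mu$. Adding the same noise to both coordinates of a coupling does not change its cost, so the deficit
\[
 \delta_\eps=\delta_\eps(\lambda,\mu)=W_p^p(\lambda,\mu)-W_p^p(\lambda_\eps,\mu_\eps)
\]
is nonnegative. Convolution also preserves the mean displacement $\bar v=\int x\,d\mu-\int x\,d\lambda$. Hence, by Jensen's inequality,
\begin{equation}\label{eq:trivial}
 0\le\delta_\eps(\lambda,\mu)\le \D(\lambda,\mu):=W_p^p(\lambda,\mu)-c(\bar v).
\end{equation}
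Denote by $\mu^z$ the translate of $\mu$ by $z$. If $p>1$, then $\D$ vanishes exactly on pairs of translates, and if $p=2$, then $\D=\min_zW_2^2(\lambda,\mu^z)$. We ask whether the upper bound in \eqref{eq:trivial} can be reversed.

The rigidity of the contraction was studied by Fathi, Goldman and Tsodyks \cite{FGT}, who described the case $\delta_\eps=0$. Their main quantitative result concerns the following sources.

\begin{hypothesis}\label{hyp}
There are a bounded connected Lipschitz open set $\Omega$ and $0<m\le M$ such that $\lambda$ has a density with values in $[m,M]$ on $\Omega$, and $\lambda(\Omega)=1$.
\end{hypothesis}

For such $\lambda$, for $p=2$, and for $\mu$ and $\rho$ of bounded support, \cite[Theorem 1.5]{FGT} gives
\begin{equation}\label{eq:FGT}
 \min_zW_2^2(\lambda,\mu^z)\le C\eps^{-(n+1)}\delta_\eps^{1/3}.
\end{equation}
The optimal powers of $\delta_\eps$ and $\eps$ are left open there, and for $p\notin\{1,2\}$ the estimates are conditional on a strong convexity property of the Kantorovich functional. For $p=2$, the sharp coercivity estimates since obtained by M\'erigot \cite{Mer} and Ford \cite{Ford} control the $L^2$ distance between maps by the power $1/4$ of the duality gap, so this route leads to $\delta_\eps^{1/2}$. A linear bound, with optimal and dimension-free constant, is due to Han and Zhu \cite{HZ} when $p=2$, the kernel is Gaussian and both measures are strongly log-concave.

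We say that $\lambda$ satisfies the \emph{Cheeger inequality} with constant $L$ if
\begin{equation}\label{eq:Cheeger}
 \int|f|\,d\lambda\le L\int|\nabla f|\,d\lambda
\end{equation}
for every bounded $f\in C^1(\R^n)$ which has $0$ as a $\lambda$-median. This holds for some $L$ under Hypothesis \ref{hyp}, and also for every log-concave measure \cite{Bob}. The constant $L$ may always be increased.

\begin{theorem}\label{thm:main}
Let $p>1$, $q=\max(p,2)$ and $0<\eps\le L\le R$. If $\lambda$ satisfies \eqref{eq:Cheeger} and $\spt\lambda\cup\spt\mu\subset B_R$, then
\begin{equation}\label{eq:main}
 \D(\lambda,\mu)+R^{p-q}\,W_q^q(\lambda,\mu^{-\bar v})\le C\,\frac{LR}{\eps^2}\,\delta_\eps(\lambda,\mu),
\end{equation}
where $C=C(n,p,\kappa)$.
\end{theorem}

\begin{remark}
In particular the right-hand side of \eqref{eq:FGT} can be replaced by $C\eps^{-2}\delta_\eps$. Since $\D(\lambda_\eps,\mu_\eps)=\D(\lambda,\mu)-\delta_\eps$, convolution contracts $\D$ by a factor $1-\eps^2/(CLR)$. The dependence of \eqref{eq:main} on each of $\delta_\eps$, $\eps$, $L$ and $R$ is optimal, see Section \ref{sec:opt}. We make no attempt to optimize the dependence on $n$.
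\end{remark}

The bound on the supports can be dropped if large differences of displacement are penalized less. Let $J(v)=\nabla c(v)=|v|^{p-2}v$, with $J(0)=0$. For a coupling $\pi$, writing $v=y-x$ and $v'=y'-x'$, we set
\[
 \V_L(\pi)=\iint|J(v)-J(v')|\,\min(L,|v-v'|)\,d\pi(x,y)\,d\pi(x',y').
\]

\begin{theorem}\label{thm:general}
Let $p>1$ and $0<\eps\le L$, and let $\pi$ be optimal for $W_p(\lambda,\mu)$.
\begin{itemize}
\item[(i)] If $\lambda$ satisfies \eqref{eq:Cheeger}, then $\V_L(\pi)\le C(L/\eps)^2\,\delta_\eps$ with $C=C(n,p,\kappa)$.
\item[(ii)] If $\spt\lambda$ is compact and connected, then $\V_L(\pi)\le C\delta_\eps$ with $C=C(n,p,\kappa,\lambda,L,\eps)$.
\end{itemize}
\end{theorem}

Nothing is assumed on $\mu$ beyond a finite $p$-th moment, and $\lambda$ may be singular. By (ii), linearity in $\delta_\eps$ needs no regularity of the source. The Cheeger inequality is what gives the rate $\eps^{-2}$, and in dimension one it is necessary for (i), see Section \ref{sec:opt}.

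Let us describe the proof. As in \cite{FGT}, we write $\delta_\eps$ as an average of duality gaps over translations. In \cite{FGT} each gap is estimated separately by strong convexity, and this is where the exponent is lost. We average first. We show in Lemma \ref{lem:key} that the averaged gap at a single pair $(x,y)$ controls both the distance from $J(y-x)$ to a mollified gradient $\Theta(x)$ of the potential, and the derivative $\nabla\Theta(x)$. It then remains to apply \eqref{eq:Cheeger} to a suitable function of $\Theta$. Lower bounds on the Fenchel gap obtained by testing at a displaced point appear, for $p=2$, in \cite{Car,Ford,WW}. Our use of Cheeger's inequality to control a quadratic-linear cost is in the spirit of Cordero-Erausquin \cite{CE}.

We now turn to $p=1$. Theorem 1.9 of \cite{FGT} bounds $\|\nabla\psi-\nabla\phi\|_{L^1(\lambda)}^\alpha$ by the duality gap for every $\alpha>3$, where $\psi$ is an optimal potential and $\phi$ a competitor. It is also shown there that $\alpha<2$ is impossible. We close this gap. For an open set $\Omega$ we write $d(x)=\dist(x,\partial\Omega)$.

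\begin{theorem}\label{thm:pot}
Let $\Omega$ be a bounded open set with $|\{x\in\Omega:d(x)\le t\}|\le At$ for all $t>0$. Assume that $\lambda(\Omega)=1$, that $0<m\le\lambda\le M$ on $\Omega$, and that $\mu(\Omega)=0$. Set $d_0=\dist(\Omega,\spt\mu)\ge0$. Let $\psi$ be a Kantorovich potential for $W_1(\lambda,\mu)$, let $\phi$ be $1$-Lipschitz, and put $E=\int(\psi-\phi)\,d(\mu-\lambda)$. Then
\begin{equation}\label{eq:pot}
 \|\nabla\psi-\nabla\phi\|_{L^1(\lambda)}^2\le C\,E\,\log\Big(2+\frac1E\Big)\log\Big(2+\frac1{E+d_0}\Big),
\end{equation}
where $C=C(n,A,\diam\Omega,m,M)$ and the right-hand side is $0$ if $E=0$. If $n\ge2$, neither logarithm can be improved.
\end{theorem}

The condition on $\Omega$ follows from the rectifiability of the boundary assumed in \cite{FGT}. Thus for $n\ge2$ the admissible exponents are exactly $\alpha>2$.

For the convolution inequality with $p=1$, \cite[Theorem 1.10]{FGT} gives \eqref{eq:monot} below with the rate $\eps^{-n}\delta_\eps^{1/\alpha}$, $\alpha>3$. Here our method avoids Theorem \ref{thm:pot} and loses no logarithm.

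\begin{theorem}\label{thm:one}
Let $p=1$ and $0<\eps\le1$. Assume Hypothesis \ref{hyp} and $\mu(\Omega)=0$, and let $\pi$ be an optimal plan. There is a unit vector $e$ such that
\begin{equation}\label{eq:one}
 \int\min(1,|y-x|)\,\Big|\frac{y-x}{|y-x|}-e\Big|^2d\pi\le C\eps^{-2}\delta_\eps,
\end{equation}
where $C=C(n,\kappa,\Omega,m,M)$. If moreover $\spt\lambda\cup\spt\mu\subset B_R$ with $R\ge1$, then $\D(\lambda,\mu)\le CR\,\eps^{-2}\delta_\eps$, and every $1$-Lipschitz function $\varphi$ which is nondecreasing in the direction $e$ satisfies
\begin{equation}\label{eq:monot}
 \int\varphi\,d\lambda-\int\varphi\,d\mu\le CR\,\eps^{-1}\delta_\eps^{1/2}.
\end{equation}
\end{theorem}

Section \ref{sec:not} contains preliminaries, and Section \ref{sec:point} the pointwise estimates. Theorem \ref{thm:pot} is proved in Section \ref{sec:pot}, which is independent of the rest. In Section \ref{sec:conv} we prove Theorems \ref{thm:main}, \ref{thm:general} and \ref{thm:one} and show that they are optimal.

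\section{Notation and preliminaries}\label{sec:not}

We write $X\les Y$ if $X\le CY$, where $C$ depends only on $n,p,\kappa$ unless stated otherwise, and $X\approx Y$ if $X\les Y\les X$. For $p>1$, $p'$ is the conjugate exponent. A median of a vector-valued function is taken coordinate by coordinate.

\subsection{The cost}
For $b\ge0$ and $s>0$ let
\[
 k_b(s)=(b+s)^{p-2}s,\qquad k_b(0)=0.
\]
This function is nondecreasing in $s$, and $k_b(2s)\les k_b(s)$. For $p>1$ we have the classical equivalences
\begin{equation}\label{eq:J}
 |J(v)-J(w)|\approx(|v|+|w|)^{p-2}|v-w|\approx k_{|w|}(|v-w|).
\end{equation}
They also hold for the inverse map $J^{-1}(\xi)=|\xi|^{p'-2}\xi$, with $p'$ in place of $p$. For every $p\ge1$,
\begin{equation}\label{eq:breg}
 c(v+h)-c(v)-J(v)\cdot h\les|h|\,k_{|v|}(|h|).
\end{equation}
For $p>1$ this follows from convexity and \eqref{eq:J}. For $p=1$ the left-hand side is at most $\min(2|h|,|h|^2/(2|v|))$.

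For $p>1$ set $\Psi(v,w)=|J(v)-J(w)|\min(1,|v-w|)$. Then
\begin{equation}\label{eq:tri}
 \Psi(v,w)\les\Psi(v,u)+\Psi(u,w).
\end{equation}
Indeed, by symmetry we may assume $|v-w|\le2|u-w|$, and then $\Psi(v,w)\les\Psi(u,w)$ by \eqref{eq:J} and the properties of $k_{|w|}$.

\subsection{Optimal transport}
Call $(\phi,\psi)$ \emph{admissible} if both functions are bounded and continuous and
\[
 g(x,y):=c(y-x)+\phi(x)-\psi(y)\ge0\qquad\text{for all }x,y.
\]
By Kantorovich duality \cite[Chapter 1]{Vil}, $W_p^p(\lambda,\mu)$ is the supremum of $\int\psi\,d\mu-\int\phi\,d\lambda$ over admissible pairs. For $p=1$ we may and do restrict to pairs with $\phi=\psi$ bounded and $1$-Lipschitz. In that case a Kantorovich potential is any $1$-Lipschitz $\psi$ with $\int\psi\,d(\mu-\lambda)=W_1(\lambda,\mu)$.

Given an admissible pair, define the averaged gap
\[
 G(x,y)=\int g(x+z,y+z)\rho_\eps(z)\,dz.
\]
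If $\pi$ is optimal for $W_p(\lambda,\mu)$, then $\int G\,d\pi=W_p^p(\lambda,\mu)-\int\psi\,d\mu_\eps+\int\phi\,d\lambda_\eps$. Therefore
\begin{equation}\label{eq:delta}
 \delta_\eps=\inf\Big\{\int G\,d\pi\ :\ (\phi,\psi)\text{ admissible}\Big\}.
\end{equation}

\subsection{A weighted Cheeger inequality}
On a bounded connected Lipschitz domain, $\inf_{a\in\R}\|f-a\|_{L^1(\Omega)}\le C(\Omega)\|d\,\nabla f\|_{L^1(\Omega)}$, see \cite{BS} and also \cite{DD}. Medians minimize the $L^1$ deviation. So under Hypothesis \ref{hyp}, every $f\in C^1(\R^n)$ having $0$ as a $\lambda$-median satisfies
\begin{equation}\label{eq:BS}
 \int|f|\,d\lambda\le C(\Omega,m,M)\int d\,|\nabla f|\,d\lambda.
\end{equation}

\section{Pointwise stability}\label{sec:point}

In this section we fix $0<\eps\le1$ and an admissible pair $(\phi,\psi)$. We also fix, once and for all, a probability density $\eta\in C_c^\infty(B_{1/4})$. Let $\bar\phi(x)$ be the mean of $\phi$ on $B_{\eps/2}(x)$, and set
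\[
 \Theta=\nabla(\bar\phi*\eta_\eps),\qquad \eta_\eps=\eps^{-n}\eta(\cdot/\eps).
\]
This vector field is smooth and bounded. If $p=1$, then $|\Theta|\le1$.

\begin{lemma}\label{lem:key}
Let $p\ge1$, $x,y\in\R^n$ and $v=y-x$. If $|x'-x|\le\eps/4$ and $0<s\le\eps$, then
\begin{equation}\label{eq:key}
 |\Theta(x')-J(v)|+\eps|\nabla\Theta(x')|\les\frac{G(x,y)}s+k_{|v|}(s).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\phi(z)=\phi(x+z)-J(v)\cdot z$. For all $z,h\in\R^n$, admissibility gives $\psi(y+z)\le c(v-h)+\phi(x+z+h)$, and so
\[
 g(x+z,y+z)\ge c(v)-c(v-h)+\phi(x+z)-\phi(x+z+h).
\]
By \eqref{eq:breg} this implies
\begin{equation}\label{eq:step}
 \tilde\phi(z)-\tilde\phi(z+h)\le g(x+z,y+z)+C|h|\,k_{|v|}(|h|).
\end{equation}
Let $f(\zeta)=\bar\phi(x+\zeta)-J(v)\cdot\zeta$, which is the mean of $\tilde\phi$ on $B_{\eps/2}(\zeta)$. If $\zeta\in B_{\eps/2}$, this ball lies in $B_\eps$, where $\rho_\eps\ge\kappa\eps^{-n}$. Since $g\ge0$, averaging \eqref{eq:step} over it yields
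\[
 f(\zeta)-f(\zeta+h)\le C\big(G(x,y)+s\,k_{|v|}(s)\big)\qquad\text{for }\zeta\in B_{\eps/2},\ |h|\le s.
\]
Any point of $B_{\eps/2}$ can be reached from any other, inside $B_{\eps/2}$, in at most $2\eps/s$ steps of length at most $s$. Hence
\[
 \operatorname*{osc}_{B_{\eps/2}}f\les\eps\Big(\frac{G(x,y)}s+k_{|v|}(s)\Big).
\]
At the point $x'-x$, the gradient and the Hessian of $f*\eta_\eps$ are $\Theta(x')-J(v)$ and $\nabla\Theta(x')$. They only involve the values of $f$ in $B_{\eps/2}$, and the derivatives of $\eta$ have zero mean. They are thus bounded by $C\eps^{-1}\operatorname{osc}f$ and $C\eps^{-2}\operatorname{osc}f$ respectively.
\end{proof}

For $p>1$ we introduce the approximate displacement $U=J^{-1}(\Theta)$.

\begin{lemma}\label{lem:shift}
Let $p>1$. In the setting of Lemma \ref{lem:key}, estimate \eqref{eq:key} also holds with $k_{|U(x')|}(s)$ in place of $k_{|v|}(s)$. Moreover,
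\begin{equation}\label{eq:vU}
 \Psi(v,U(x'))\les\eps^{-1}G(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=U(x')$ and $b=\max(|u|,|v|)$, and let $K\ge2$. If $(|v|+s)/(|u|+s)$ lies in $[1/K,K]$, then $k_{|v|}(s)\le K^{|p-2|}k_{|u|}(s)$, and the first claim follows.

Otherwise $b\ge K\min(|u|,|v|)+(K-1)s$. This gives $|J(u)-J(v)|\ge(1-2^{1-p})b^{p-1}$ and $s\le b/(K-1)$. Now $k_{|v|}(s)\le s^{p-1}$ if $p\le2$, and $k_{|v|}(s)\le(2b)^{p-2}s$ if $p\ge2$. In both cases
\[
 k_{|v|}(s)\les K^{-\min(1,p-1)}|\Theta(x')-J(v)|.
\]
For $K=K(n,p,\kappa)$ large, this term is absorbed by the left-hand side of \eqref{eq:key}. The first claim is proved.

In particular \eqref{eq:key} holds with $k_b(s)$. Assume $r=|u-v|>0$ and take $s=\theta\min(\eps,r)$ with $0<\theta\le1$. Since $s\le2b$, \eqref{eq:J} gives
\[
 k_b(s)\approx b^{p-2}s\les\theta|J(u)-J(v)|.
\]
For $\theta$ small this is absorbed as well, and we obtain $\min(\eps,r)|J(u)-J(v)|\les G(x,y)$. As $\min(\eps,r)\ge\eps\min(1,r)$, this proves \eqref{eq:vU}.
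\end{proof}

The next lemma puts the Cheeger inequality in a form which matches \eqref{eq:key}.

\begin{lemma}\label{lem:cheeger}
Let $p>1$ and let $\lambda$ satisfy \eqref{eq:Cheeger} with $L=1$. There are $a\in\R^n$ and a continuous function $\tau:\R^n\to[0,1]$ such that
\begin{equation}\label{eq:tau1}
 \int\Psi(U,a)\,d\lambda\les\int\tau\,|\nabla\Theta|\,d\lambda
\end{equation}
and, pointwise,
\begin{equation}\label{eq:tau2}
 \tau\,k_{|U|}(t\tau)\les t\,\Psi(U,a)\qquad\text{for all }0<t\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\in C^1(0,\infty)$ be positive, with $\beta(0)=\beta(0+)=0$ and $r|\beta'(r)|\les\beta(r)$. Then $\xi\mapsto\beta(|\xi|)\xi$ is $C^1$, its derivative is bounded by $C\beta(|\xi|)$, and it preserves the sign of each coordinate. If $Y$ is a bounded $C^1$ vector field with median $0$, we can thus apply \eqref{eq:Cheeger} to the coordinates of $\beta(|Y|)Y$. This gives
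\begin{equation}\label{eq:Y}
 \int\beta(|Y|)|Y|\,d\lambda\les\int\beta(|Y|)|\nabla Y|\,d\lambda.
\end{equation}

\emph{Case $p\ge2$.} Let $\bar\Theta$ be a median of $\Theta$, and set $Y=\Theta-\bar\Theta$ and $a=J^{-1}(\bar\Theta)$. Choose
\[
 \beta=\frac{k^*}{1+k^*},\qquad k^*(r)=(|\bar\Theta|+r)^{p'-2}r,\qquad\tau=\beta(|Y|).
\]
By \eqref{eq:J} for $J^{-1}$ we have $\tau\approx\min(1,|U-a|)$. Hence $\tau|Y|\approx\Psi(U,a)$, and \eqref{eq:Y} is \eqref{eq:tau1}. Since $p\ge2$,
\[
 k_{|U|}(t\tau)\le t\,k_{|U|}(\tau)\les t\,k_{|U|}(|U-a|)\approx t|J(U)-J(a)|,
\]
which gives \eqref{eq:tau2}.

\emph{Case $1<p<2$.} Now $U$ is $C^1$ and $|\nabla U|\les|U|^{2-p}|\nabla\Theta|$. Let $a$ be a median of $U$, set $Y=U-a$, and choose
\[
 \beta(r)=\frac{k_{|a|}(r)}{1+r},\qquad\tau=\beta(|Y|)\,|U|^{2-p}.
\]
By \eqref{eq:J}, $\beta(|Y|)|Y|\approx\Psi(U,a)$, so \eqref{eq:Y} implies \eqref{eq:tau1}. From $|U|\le|a|+|Y|$ we get $\tau\le\min(1,|Y|)$. Where $\tau>0$, we conclude that
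\[
 \tau\,k_{|U|}(t\tau)\le t|U|^{p-2}\tau^2=t\beta(|Y|)\tau\le t\beta(|Y|)|Y|\les t\,\Psi(U,a).\qedhere
\]
\end{proof}

\section{Potentials for the linear cost}\label{sec:pot}

We first prove \eqref{eq:pot}. The lower bound on the gap along transport rays and the reduction to discrete targets come from \cite[Section 4]{FGT}. The gain comes from integrating the reciprocal of the resulting weight on each ray separately.

\begin{proof}[Proof of \eqref{eq:pot}]
Implicit constants may depend on $n,A,\diam\Omega,m,M$. We may assume $n\ge2$, since for $n=1$ we can take the product of both measures with Lebesgue measure on $(0,1)$. Set $f=|\nabla\psi-\nabla\phi|\le2$ and
\[
 \Lambda(t)=\log(2+1/t)\log\big(2+1/(t+d_0)\big).
\]
It suffices to prove that
\begin{equation}\label{eq:claim}
 \Big(\int_\Omega f\,dx\Big)^2\les\Lambda(t)(E+t)\qquad\text{for all }t>0,
\end{equation}
and then to take $t=E$, or $t\to0$ if $E=0$.

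\emph{Step 1.} Suppose that $\mu$ is supported on finitely many points $y_i$, and let
\[
 A_i=\{x\in\Omega:\psi(y_i)-\psi(x)=|y_i-x|\}.
\]
If $\psi$ is differentiable at $x\in A_i$, then $\nabla\psi(x)=(y_i-x)/|y_i-x|$. So for $i\ne j$, almost every point of $A_i\cap A_j$ is on the line through $y_i$ and $y_j$, and $A_i\cap A_j$ is negligible. An optimal plan is concentrated on $\bigcup_iA_i\times\{y_i\}$. Hence the $A_i$ partition $\Omega$ up to a null set, and the plan sends $A_i$ to $y_i$.

In $A_i$ we use polar coordinates $x=y_i+r\omega$. If $x\in A_i$, then $[y_i,x]\cap\Omega\subset A_i$. So for each $\omega$, the set $\{r:y_i+r\omega\in A_i\}$ is, up to one point, a disjoint union of open intervals $(r_0,r_1)$ with $y_i+r_0\omega\in\partial\Omega$. On such an interval,
\begin{equation}\label{eq:ray}
 r_0\ge d_0,\qquad r_1-r_0\le\diam\Omega,\qquad d(x)\le r-r_0,
\end{equation}
and we define $\ell(x)=r_1-r$.

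The function $u=\phi-\psi$ is nondecreasing in $r$ on $(0,r_1)$. For almost every $\omega$, it satisfies $\partial_ru=1-\nabla\phi\cdot\nabla\psi\ge f^2/2$ almost everywhere on $(r_0,r_1)$. Therefore
\[
 \int_{r_0}^{r_1}\big(u(y_i+r\omega)-u(y_i)\big)r^{n-1}dr\ge\frac12\int_{r_0}^{r_1}f^2\Big(\int_r^{r_1}s^{n-1}ds\Big)dr\ge\frac12\int_{r_0}^{r_1}\ell f^2r^{n-1}dr.
\]
Summing over the intervals, the directions and $i$, we get
\begin{equation}\label{eq:gap}
 E=\sum_i\int_{A_i}\big(u(x)-u(y_i)\big)d\lambda\ge\frac m2\int_\Omega\ell f^2dx.
\end{equation}

\emph{Step 2.} For the same $\mu$, we show that $\int_\Omega(\ell+t)^{-1}dx\les\Lambda(t)$. Fix an interval $(r_0,r_1)$ and let $r'=\min(r_1,r_0+t)$. Then
\[
 \int_{r_0}^{r_1}\frac{r^{n-1}}{\ell+t}\,dr\le r_1^{n-1}\log\Big(1+\frac{r_1-r_0}t\Big)\les\log(2+1/t)\,r_1^{n-1}\,\frac{r'-r_0}t.
\]
Writing $r_1^{n-1}=(r')^{n-1}+(r_1^{n-1}-(r')^{n-1})$, we find
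\[
 r_1^{n-1}\,\frac{r'-r_0}t\le\frac nt\int_{r_0}^{r'}r^{n-1}dr+(n-1)\int_{r'}^{r_1}\frac1r\,r^{n-1}dr.
\]
By \eqref{eq:ray} we have $d\le t$ on $(r_0,r')$, and $r\ge(d+t+d_0)/2$ on $(r',r_1)$. After summation,
\[
 \int_\Omega\frac{dx}{\ell+t}\les\log(2+1/t)\Big(\frac{|\Omega\cap\{d\le t\}|}t+\int_\Omega\frac{dx}{d+t+d_0}\Big)\les\Lambda(t),
\]
where we used the hypothesis on $\Omega$ and the layer-cake formula. The Cauchy--Schwarz inequality and \eqref{eq:gap} now give
\[
 \Big(\int_\Omega f\,dx\Big)^2\les\Lambda(t)\int_\Omega(\ell+t)f^2dx\les\Lambda(t)(E+t).
\]

\emph{Step 3.} For general $\mu$, choose finitely supported $\mu_j\to\mu$ in $W_1$ with $\spt\mu_j\subset\spt\mu$. Let $\psi_j$ be corresponding potentials with $\psi_j(0)=0$. Along a subsequence they converge locally uniformly to some $\psi_\infty$, and their gradients converge weakly-$*$. For every $1$-Lipschitz $\phi$, the gaps $W_1(\lambda,\mu_j)-\int\phi\,d(\mu_j-\lambda)$ converge to $E$. By lower semicontinuity, \eqref{eq:claim} holds with $|\nabla\psi_\infty-\nabla\phi|$ in place of $f$. Taking $\phi=\psi$ and $t\to0$ shows that $\nabla\psi_\infty=\nabla\psi$ almost everywhere in $\Omega$. This proves \eqref{eq:claim}.
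\end{proof}

The following example completes the proof of Theorem \ref{thm:pot}. It extends to $n>2$ by taking products with $(0,1)^{n-2}$.

\begin{proposition}\label{prop:logs}
Let $n=2$, let $\lambda$ be uniform on a unit square, and let $N=256$. For every integer $K\ge1$ there is a finitely supported $\mu$ with $d_0=N^{-K}$ and the following property. For every $0<t\le\min(t_0,K^{-2}N^{-2K-2})$ there is a $1$-Lipschitz $\phi$ with
\[
 E\approx Kt^2\log(1/t),\qquad\|\nabla\psi-\nabla\phi\|_{L^1(\lambda)}\ges Kt\log(1/t).
\]
Here $t_0>0$ and the implicit constants are universal.
\end{proposition}

For these examples $\log(2+1/E)\approx\log(1/t)$ and $\log(2+1/(E+d_0))\les K$, so the two sides of \eqref{eq:pot} are comparable. Taking $K=1$ and $t\to0$ shows that the exponent $\alpha=2$ fails even for a fixed pair with disjoint supports. Taking $t=K^{-2}N^{-2K-2}$ and $K\to\infty$ shows that $E\log^2(1/E)$ is the best modulus which is uniform in $\mu$.

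\begin{proof}
\emph{Step 1: the potential.} Let $\Omega=(0,1)\times(d_0,1+d_0)$ and $a=1/(NK)$. For $1\le k\le K$ set $l_k=N^{-k}$, $h_k=al_k$, $\tau_k=a^2l_k$ and
\[
 \psi_k(x)=\tau_k-\dist(x,h_k\Z\times\{0\}),\qquad\psi=\max_k\psi_k.
\]
For $x\in\Omega$, choose $k$ attaining the maximum and let $T(x)$ be a nearest point of $h_k\Z\times\{0\}$. Since $\psi$ is $1$-Lipschitz and $\psi(T(x))\ge\tau_k$, we have $\psi(T(x))-\psi(x)=|T(x)-x|$. So $\psi$ is a Kantorovich potential for $\mu=T\#\lambda$.

Consider the $1/h_k$ boxes $Q=[ih_k,(i+1)h_k]\times[l_k,2l_k]\subset\overline\Omega$ of generation $k$. Distinct boxes, of any generations, have disjoint interiors. We claim that at least half of the boxes of generation $k$ are \emph{good}, meaning that $\psi=\psi_k$ on them. On $Q$ we have
\[
 \psi_k+x_2\ge\tau_k-h_k^2/(8l_k)=7\tau_k/8,
\]
while $\psi_j+x_2\le\tau_k/N$ for $j>k$. For $j<k$ we have $\psi_j+x_2\le0$ on $Q$, except where
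\[
 \dist(x_1,h_j\Z)<\tau_j+2\sqrt{\tau_jl_k}=h_j\big(a+2N^{-(k-j)/2}\big).
\]
The proportion of boxes meeting one of these strips is at most
\[
 \sum_{j<k}\big(2a+4N^{-(k-j)/2}+2N^{-(k-j)}\big)\le\frac2N+\frac6{\sqrt N-1}<\frac12,
\]
which proves the claim.

\emph{Step 2: the perturbation in a good box.} Drop the index $k$ and translate so that $Q=[0,h]\times[l,2l]$. On the left half of $Q$ we have $\psi=\tau-r$, where $x=r(\sin\vartheta,\cos\vartheta)$. The ray of angle $\vartheta$ meets the midline $x_1=h/2$ at $r_*(\vartheta)=h/(2\sin\vartheta)$. Let $I$ be the interval of angles for which this happens at a height in $[3l/2,7l/4]$. Then $|I|\approx a$, and on $I$ we have $r_*\approx l$ and $|r_*'|\approx l/a$.

Since $t\le h^2$, we have $t/l\le a/N^2$. Let $\beta(\vartheta)\ge0$ consist of as many triangular teeth of width $t/l$ and slopes $\pm l/t$ as fit in $I$, and let $\beta=0$ elsewhere. With $s=r_*(\vartheta)-r$, put
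\[
 \sigma(s)=\frac t{s+t/a}\le a,\qquad H(s)=t\big(\sigma(s)-\sigma(l/4)\big)_+,\qquad u=\gamma\,\beta(\vartheta)^2H(s)
\]
on the left half of $Q$, where $\gamma>0$ is a small universal constant. Extend $u$ to $Q$ by reflection in the midline. It is Lipschitz and vanishes near $\partial Q$.

For $0<s<l/4$ and $\vartheta\in I$ we have $r\approx l$ and $H'=-\sigma^2$, so that
\[
 \partial_ru=\gamma\beta^2\sigma^2,\qquad\partial_\vartheta u=\gamma\big(2\beta\beta'H-\beta^2\sigma^2r_*'\big).
\]
From $H\le t\sigma$ and $\sigma\le a$ we get $|\partial_\vartheta u|/r\les\gamma\beta\sigma$. Hence, for $\gamma$ small,
\[
 |\nabla(\psi+u)|^2\le(1-\gamma\beta^2\sigma^2)^2+C\gamma^2\beta^2\sigma^2\le1.
\]
Next, $t^{-1/2}\le h/t\le t^{-1}$, so for $t_0$ small
\[
 \int_0^{l/4}H\,ds=t^2\log\Big(1+\frac h{4t}\Big)+O(t^2)\approx t^2\log(1/t),\qquad\int_0^{l/4}\sigma^2ds\le at.
\]
It follows that $\int_Qu\,dx\approx ht^2\log(1/t)$ and, for some universal $c_0>0$,
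\[
 \int_Q|\nabla u|\,dx\ge\iint|\partial_\vartheta u|\,ds\,d\vartheta\ge\gamma ht\big(c_0\log(1/t)-C\big)\ges ht\log(1/t).
\]

\emph{Step 3.} Let $\phi$ be the sum of $\psi$ and of the functions $u$ of all good boxes. It is $1$-Lipschitz and equals $\psi$ on $\spt\mu$, so $E=\int(\phi-\psi)\,d\lambda$. Each of the $K$ generations contains between $1/(2h_k)$ and $1/h_k$ good boxes. Summing the estimates of Step 2 concludes the proof.
\end{proof}

\section{The convolution inequality}\label{sec:conv}

Throughout, $\pi$ is an optimal plan and $v=y-x$. For an admissible pair we use the notation $G,\Theta,U$ introduced above, and we set $\delta'=\int G\,d\pi$. By \eqref{eq:delta}, it is enough to prove each estimate with $\delta'$ in place of $\delta_\eps$, with constants independent of the pair.

\subsection{The case $p>1$}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Dilating space by $1/L$, we may assume $L=1$. Then $\V_1(\pi)=\iint\Psi(v,v')\,d\pi\,d\pi$. By \eqref{eq:tri} it suffices to bound $\int\Psi(v,a)\,d\pi$ for one vector $a$.

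(i) Take $a$ and $\tau$ from Lemma \ref{lem:cheeger}, and let $0<\theta\le1$. Where $\tau(x)>0$, we apply the first statement of Lemma \ref{lem:shift} with $x'=x$ and $s=\theta\eps\tau(x)$. We multiply by $\tau(x)/\eps$ and use \eqref{eq:tau2} with $t=\theta\eps$. This gives
\[
 \tau(x)|\nabla\Theta(x)|\les\frac{G(x,y)}{\theta\eps^2}+\theta\,\Psi(U(x),a),
\]
which is trivial where $\tau(x)=0$. Integrating against $\pi$ and using \eqref{eq:tau1}, we find
\[
 \int\Psi(U,a)\,d\lambda\les\frac{\delta'}{\theta\eps^2}+\theta\int\Psi(U,a)\,d\lambda.
\]
The last integral is finite because $U$ is bounded, so it can be absorbed for $\theta$ small. By \eqref{eq:tri} and \eqref{eq:vU},
\[
 \int\Psi(v,a)\,d\pi\les\eps^{-1}\delta'+\int\Psi(U,a)\,d\lambda\les\eps^{-2}\delta'.
\]

(ii) By \eqref{eq:tri} and \eqref{eq:vU}, whenever $|x-x'|\le\eps/4$,
\begin{equation}\label{eq:near}
 \Psi(y-x,y'-x')\les\eps^{-1}\big(G(x,y)+G(x',y')\big).
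\end{equation}
Cover $\spt\lambda$ by finitely many open balls $B^j$ of radius $\eps/16$ centered on it. They have positive measure, and their intersection graph is connected. For each $j$ choose $(x^j,y^j)$ with $x^j\in B^j$ and $G(x^j,y^j)\le\delta'/\lambda(B^j)$. Let $a=y^1-x^1$. Chaining \eqref{eq:near} by means of \eqref{eq:tri} gives $\Psi(v,a)\le C(G(x,y)+\delta')$ for all $x\in\spt\lambda$ and all $y$. It remains to integrate against $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\iint|J(v)-J(v')|\,|v-v'|\,d\pi\,d\pi$. By convexity of $c$,
\begin{equation}\label{eq:DS}
 \D\le\int J(v)\cdot(v-\bar v)\,d\pi=\frac12\iint(J(v)-J(v'))\cdot(v-v')\,d\pi\,d\pi\le\frac S2.
\end{equation}
Since $|v|\le2R$, Jensen's inequality and \eqref{eq:J} give
\[
 W_q^q(\lambda,\mu^{-\bar v})\le\int|v-\bar v|^qd\pi\le\iint|v-v'|^qd\pi\,d\pi\les R^{q-p}S.
\]
Finally, $|v-v'|\le4R$ implies $S\le(4R/L)\V_L(\pi)$, and we apply Theorem \ref{thm:general}(i).
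\end{proof}

\begin{remark}
Suppose that $\lambda$ satisfies \eqref{eq:Cheeger} and that $\lambda,\mu$ only have moments of some order $\gamma>p$. Splitting $S$ according to whether $|v-v'|\le r$ gives
\[
 S\les (r/L)\V_L(\pi)+r^{p-\gamma}\int|v|^\gamma d\pi\qquad\text{for all }r\ge L.
\]
Optimizing in $r$ and using \eqref{eq:DS}, we obtain $\D\le C(\eps^{-2}\delta_\eps)^{(\gamma-p)/(\gamma-p+1)}$ for $\eps\le L$. Here $C$ also depends on $L$, $\gamma$ and the moments.
\end{remark}

\subsection{The case $p=1$}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Implicit constants may depend on $\Omega,m,M$. Let $\chi=\min(1,|v|)$. Since $x\in\Omega$ and $y\notin\Omega$ for $\pi$-almost every $(x,y)$, we have $0<d(x)\les\chi$. Moreover $k_{|v|}(s)\le s/\chi$, so Lemma \ref{lem:key} gives
\begin{equation}\label{eq:key1}
 |\Theta(x)-J(v)|+\eps|\nabla\Theta(x)|\les\frac{G(x,y)}s+\frac s\chi\qquad\text{for }0<s\le\eps.
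\end{equation}
Recall that $|\Theta|\le1$. Choosing $s=\theta\eps\chi|\Theta(x)-J(v)|$ with $\theta$ small, when this is nonzero, we obtain
\begin{equation}\label{eq:first}
 \chi|\Theta(x)-J(v)|^2\les\eps^{-1}G(x,y).
\end{equation}

Let $a$ be a median of $\Theta$ and $Y=\Theta-a$, so that $|Y|\le1+\sqrt n$. We apply \eqref{eq:BS} to the coordinates of $|Y|Y$, and then \eqref{eq:key1} with $s=\theta\eps\chi|Y(x)|$. This gives
\[
 \int|Y|^2d\lambda\les\int\chi\,|Y(x)|\,|\nabla\Theta(x)|\,d\pi\les\frac{\delta'}{\theta\eps^2}+\theta\int|Y|^2d\lambda.
\]
For $\theta$ small the last term is absorbed. Together with \eqref{eq:first}, we get $\int\chi|J(v)-a|^2d\pi\les\eps^{-2}\delta'$. If $e$ is a unit vector closest to $a$, then $|J(v)-e|\le2|J(v)-a|$ because $|J(v)|=1$. Hence
\[
 \min_{|e|=1}\int\chi|J(v)-e|^2d\pi\les\eps^{-2}\delta',
\]
and \eqref{eq:one} follows.

If both supports lie in $B_R$, then $|v|\le2R\chi$, so
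\[
 \D\le\int(|v|-e\cdot v)\,d\pi=\frac12\int|v|\,|J(v)-e|^2d\pi\les R\eps^{-2}\delta_\eps.
\]
For $\varphi$ as in the statement,
\[
 \varphi(x)-\varphi(y)\le\varphi(x+|v|e)-\varphi(x+v)\le|v|\,|J(v)-e|.
\]
Integrating against $\pi$ and using the Cauchy--Schwarz inequality gives \eqref{eq:monot}.
\end{proof}

\begin{remark}
The condition $\mu(\Omega)=0$ cannot be weakened to $\lambda\perp\mu$. Let $\lambda$ be uniform on $(-1,1)$, let $\spt\rho\subset[-1,1]$ and let $\eps\le1/2$. Obtain $\mu$ from $\lambda$ by moving the mass of $\{|x|>1/2\}$ to the nearest endpoint. The potential $|x|$ shows that $\delta_\eps=0$, whereas $\D=1/8$. Both quantities are continuous in $\mu$ for $W_1$, and $\mu$ is a limit of discrete measures.
\end{remark}

\subsection{Optimality}\label{sec:opt}
Assume here that $\rho$ has a finite second moment.

\subsubsection*{The prefactor}
Let $p\ge1$, $r>0$, and $t\in\R$ with $\lambda(\{x_1=t\})=0$. Set $T(x)=x+r\sgn(x_1-t)e_1$ and $\mu=T\#\lambda$, and consider
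\[
 \phi(x)=r^{p-1}|x_1-t|,\qquad\psi(y)=r^{p-1}|y_1-t|-(1-1/p)r^p.
\]
The corresponding gap $g$ is nonnegative by Young's inequality. It vanishes on the graph of $T$, so $T$ is optimal. Moreover $g(x+z,T(x)+z)\le2r^{p-1}(|z_1|-|x_1-t|)_+$. By weak duality,
\begin{equation}\label{eq:cut}
 \delta_\eps\le2r^{p-1}\iint\big(\eps|z_1|-|x_1-t|\big)_+\,d\lambda(x)\,\rho(z)\,dz.
\end{equation}
Take $\lambda$ uniform on $\Omega=(-L,L)^n$, whose Cheeger constant is comparable to $L$, with $t=0$ and $r\ge L$. Then $\mu(\Omega)=0$, the supports lie in a ball of radius $R\approx r$, and
\[
 \D=r^p/p,\qquad\delta_\eps\le C(\rho)\,r^{p-1}\eps^2/L.
\]
So the factor $LR\eps^{-2}$ in \eqref{eq:main} is optimal, and so is the factor $R\eps^{-2}$ in Theorem \ref{thm:one}.

The factor $\eps^{-1}$ in \eqref{eq:monot} is optimal too. Indeed, for $L=1$, $r=2$ and any $e$, the function $\varphi=-\dist(\cdot,\Omega+\R_+e)$ makes the left-hand side at least $1/2$.

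\subsubsection*{The Cheeger inequality}
Let $n=1$ and $p>1$. Suppose that the estimate of Theorem \ref{thm:general}(i) holds, with some constant, for all $\mu$ and all small $\eps$. Let $F$ be the distribution function of $\lambda$, and $f$ the density of its absolutely continuous part. In the example above with $r=L$ we have $\V_L=4L^pF(t)(1-F(t))$. Letting $\eps\to0$ in \eqref{eq:cut} and using Lebesgue's differentiation theorem gives $\min(F,1-F)\le CLf$ almost everywhere. If $t_*$ is a median of $\lambda$, then for every $w\in C^1(\R)$,
\[
 \int|w-w(t_*)|\,d\lambda\le\int|w'|\min(F,1-F)\,dt\le CL\int|w'|\,d\lambda.
\]
This implies the Cheeger inequality with constant $CL$.

\subsubsection*{The exponents}
By \eqref{eq:trivial}, the power of $\delta_\eps$ in the bounds on $\D$ cannot exceed one. For the other bounds, let $\lambda$ be uniform on $B_1$, and let $\mu$ be its image under
\[
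 x\mapsto x+be_1+h\sgn(x_n)e_n,\qquad 0<h\le1.
\]
Testing with $|x_n|$ shows that $W_1(\lambda,\mu^z)\ge h$ for every $z$. On the other hand, $\delta_\eps\le\D\les h^p$ if $b=0$, and $\delta_\eps\le\D\les h^2$ if $b=3$. So the bound $W_q^q(\lambda,\mu^{-\bar v})\le C\delta_\eps$ has the optimal exponent for every $p>1$.

Finally let $p=1$, $n\ge2$ and $b=3$. Given $e$, choose a unit vector $w\perp e$ in the span of $e_1$ and $e_n$, with $w_n\ge0$. If $|w_1|\ge1/2$, one of the functions $\varphi=\pm w\cdot x$ makes the left-hand side of \eqref{eq:monot} at least $3/2$. Otherwise the angle between $w$ and $e_n$ is at most $\pi/6$, and $\varphi=-|w\cdot x|$ makes it at least
\[
 hw_n\int\sgn(w\cdot x)\sgn(x_n)\,d\lambda\ge h/2.
\]
Since $\delta_\eps\les h^2$, the exponent $1/2$ in \eqref{eq:monot} is optimal for $n\ge2$.

\begin{thebibliography}{99}

\bibitem{BS} H.~P. Boas and E.~J. Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988), 172--176.

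\bibitem{Bob} S.~G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999), 1903--1921.

\bibitem{Car} G. Carlier, Fenchel--Young inequality with a remainder and applications to convex duality and optimal transport, \emph{SIAM J. Optim.} 33 (2023).

\bibitem{CE} D. Cordero-Erausquin, Transport inequalities for log-concave measures, quantitative forms and applications, arXiv:1504.06147.

\bibitem{DD} I. Drelichman and R.~G. Dur\'an, Improved Poincar\'e inequalities with weights, arXiv:0711.3399.

\bibitem{FGT} M. Fathi, M. Goldman and D. Tsodyks, Quantitative rigidity of the Wasserstein contraction under convolution, arXiv preprint, December 2025.

\bibitem{Ford} W. Ford, Quantitative stability, coercivity and uniqueness of optimal transport plans, arXiv:2609.35574.

\bibitem{HZ} B.-X. Han and Z.-N. Zhu, The coupled Bochner method in optimal transport, arXiv:2611.40681.

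\bibitem{Mer} Q. M\'erigot, Sharp stability of Brenier maps via quantitative regularity of potentials, preprint, 2026.

\bibitem{Vil} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\bibitem{WW} S. Wang and X. Wang, Quantitative stability of optimal transport via regularization, arXiv:2610.09640.

\end{thebibliography}

\end{document}
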